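\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{deff}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\npa}{\par\vskip3mm\refstepcounter{theorem}\noindent{\bf\thetheorem}\;\;}
\newcommand{\proof}{\par\vskip2mm\noindent{\bf Proof.}~}
\newcommand{\proofof}[1]{\par\vskip4mm\noindent{\bf Proof of #1}\par\vskip2mm\noindent}
\newcommand{\step}[1]{\par\vskip2mm\noindent{\em #1}~}

\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\tF}{\widetilde{\cal F}}
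\newcommand{\R}{{\mathbb R}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\gf}{\varphi}

\begin{document}

\begin{center}
{\bf\Large The algebra of characteristic classes of Q-bundles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip3mm

{\small\noindent{\bf Abstract:} Kotov and Strobl obtain
characteristic classes of a locally trivial Q-bundle with a gauge
field from basic forms on its fiber. We remove local triviality,
for arbitrary holonomy, which answers their question about a common
generalization of these classes and those of Lecomte. For
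finite-dimensional holonomy we then determine all characteristic
classes. They form a relative Chevalley-Eilenberg cohomology, which
is also the cohomology of the basic forms on an enlarged fiber. A
splitting principle shows that the answer stays the same if only
locally trivial bundles are admitted. The original characteristic
map to this algebra is in general neither injective nor
surjective.}

\section{Introduction}

\npa Lie algebras, Lie algebroids and the targets of many
topological sigma models can be encoded by a graded manifold and a
vector field $Q$ of degree one with $Q^2=0$, that is, by a
Q-manifold. Our graded manifolds are finite-dimensional and
non-negatively graded. We write $N_0$ for the body of $\cN$ and
$H(\cN)$ for the cohomology of $(C^\infty(\cN),Q)$. A {\em graded
map} preserves degrees; a {\em Q-morphism} also respects $Q$. The
algebra of forms $\Omega(\cF)=C^\infty(T[1]\cF)$ always carries the
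total degree and the total differential $Q_{T\cF}=\md+\cL_Q$.

\npa Let us recall the main theorem of Kotov and Strobl \cite{KS}.
A {\em holonomy algebra} on a Q-manifold $\cF$ is a graded Lie
algebra $\cG$ of vector fields of negative degree with
$[[Q,\cG],\cG]\subset\cG$. A {\em Q-bundle} $\cM\to\cN$ is glued
from products of Q-manifolds $\cU\times\cF$ by exponentials of
fields $[Q,Y]$, where $Y$ is a $\cG$-valued function of total
degree $-1$. A {\em gauge field} is a graded section. A form on
$\cF$ is {\em basic} if its Lie derivatives along $\cG$ and
$[Q,\cG]$ vanish. By \cite[Theorem 3.10]{KS}, a gauge field gives a
map from the cohomology of basic forms,
\begin{equation}\label{KSmap}
H(\Omega(\cF)_\cG)\longrightarrow H(\cN),
\end{equation}
and homotopic gauge fields give the same map.

Two questions remain. The first is posed at the end of \cite{KS}:
can local triviality be weakened so as to include Lecomte's classes
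of Lie algebra extensions \cite{Lecomte}? The second is whether
(\ref{KSmap}) yields {\em all} characteristic classes and the
correct relations among them, as the Chern-Weil map does for
compact groups.

\npa Several related constructions are known. Lecomte's map has
versions for Lie-Rinehart algebras, due to Huebschmann \cite{Hue},
and for extensions of $L_\infty$-algebras, due to Herrera-Carmona
and Ortiz \cite{HO}. Fiorenza, Schreiber and Stasheff \cite{FSS}
refine invariant polynomials of $L_\infty$-algebras to differential
cohomology. For a recent use of the map of \cite{KS} in sigma
models see \cite{BGS}. Classes coming from relative Lie algebra
cohomology and a compact reduction go back to the theory of flat
and foliated bundles \cite{KT}; Crainic \cite{Crainic} defined them
for representations of Lie algebroids. In rational homotopy theory,
classes of fibrations come from Lie algebras of derivations
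\cite{Sullivan,Berglund}. For ordinary principal connections, Freed
and Hopkins \cite{FH} determine all natural differential forms. To
our knowledge the characteristic classes of Q-bundles have not been
classified.

\npa We fix a differential graded (dg) Lie algebra $L$ of vector
fields of degree $\le0$ on $\cF$ and a compatible group $G$ of
automorphisms. In the situation of \cite{KS} one takes
$L=\cG+[Q,\cG]$. A {\em Q-fibration} is locally a product only as a
graded manifold, and its homological vector field may differ from
that of the product by an $L$-valued term. A {\em characteristic
class} assigns to each Q-fibration with a gauge field a cohomology
class of the base, compatibly with pull-backs. Our results are as
follows.

\vskip2mm\noindent(1) For arbitrary $L$, the map (\ref{KSmap})
extends to Q-fibrations and depends only on the homotopy class of
the section of bodies (Theorem \ref{thmA}). It includes Lecomte's
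map, so this answers the first question.

\vskip2mm\noindent(2) Let $L$ be finite-dimensional, and let $G$ be
a Lie group with Lie algebra $L^0$, finitely many components and
maximal compact subgroup $K$. Let $\Gamma$ be the group in
Q-manifolds integrating $(L,G)$. Then the algebra of all
characteristic classes is
\begin{equation}\label{answer}
H\big(\Omega(\cF\times\Gamma/K)^\Gamma\big)=H(L,K;\Omega(\cF))
\end{equation}
(Theorem \ref{thmB}). Thus the construction of \cite{KS} becomes
complete when the fiber is multiplied by $\Gamma/K$. For fibers
which are $L_\infty$-algebras one can take the full symmetry
algebra, and no restriction on the holonomy is left.

\vskip2mm\noindent(3) For a finite-dimensional holonomy algebra,
(\ref{answer}) is also the algebra of all characteristic classes of
the locally trivial Q-bundles of \cite{KS} (Theorem \ref{thmC}).
The map from $H(\Omega(\cF)_\cG)$ to (\ref{answer}) can have both
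kernel and cokernel, so the second question has a negative answer.

\vskip2mm\noindent We do not classify the characteristic classes
for infinite-dimensional holonomy. For $\cF=T[1]X$, with all
contractions as holonomy, that problem contains the computation of
the real cohomology of the universal $X$-bundle over
$B\mathrm{Diff}_0(X)$.

\npa Section 2 introduces Q-fibrations. Section 3 proves (1) and
(2), the latter by means of finite-dimensional universal bases. The
universal fibrations need not be locally trivial; section 4
overcomes this by a splitting principle and proves (3). Section 5
contains examples.

\section{Q-fibrations and their gauge symmetries}

\npa A {\em structure pair} $(L,G)$ on $\cF$ consists of two
objects. The first is a graded Lie algebra $L$ of vector fields of
degree $\le0$, closed in the $C^\infty$-topology and stable under
$\delta=[Q_\cF,\cdot\,]$; in particular $\delta L^0=0$. The second
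is a group $G$ of automorphisms of the Q-manifold $\cF$ which
preserves $L$.

For a Q-manifold $\cU$, let $L(\cU)$ be the space of vertical
vector fields on $\cU\times\cF$ which are locally of the form
$\sum u^IX_I(x)$ with $X_I(x)\in L$. Here $x\in U_0$ and the $u^I$
are monomials in the coordinates of positive degree on $\cU$. We
call $\deg u^I$ the {\em base degree} of the term. The space
$L(\cU)$ is a dg Lie algebra with differential
$D=[Q_\cU+Q_\cF,\cdot\,]$. A {\em gauge transformation} is a
vertical graded automorphism of $\cU\times\cF$ which, locally on
$\cU$, is an element of $G$ composed with the time-one flow of a
time-dependent element of $L(\cU)^0$.

\begin{deff}
A Q-fibration with fiber $\cF$ and structure $(L,G)$ is a
Q-morphism $\pi\colon\cM\to\cN$ with a maximal atlas of graded
trivializations $\pi^{-1}(\cU_i)\simeq\cU_i\times\cF$, related by
gauge transformations, in which
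\[
Q_\cM=Q_\cN+Q_\cF+A_i,\qquad A_i\in L(\cU_i)^1 .
\]
A gauge field is a graded section of $\pi$. A morphism from $\pi'$
to $\pi$ is a Q-morphism $h$ of the bases together with an
isomorphism $\cM'\simeq h^*\cM$ of Q-manifolds, given in charts by
gauge transformations. If gauge fields are present, it is required
to match them.
\end{deff}

\noindent The equation $Q_\cM^2=0$ reads
\begin{equation}\label{MC}
DA_i+\tfrac12[A_i,A_i]=0 .
\end{equation}
Changing a chart by $\exp X$ conjugates $Q_\cM$ by $e^X$ and
replaces $A$ by
\begin{equation}\label{gauge}
e^{-\ad X}A+\frac{1-e^{-\ad X}}{\ad X}\,(DX).
\end{equation}

\npa\label{KScase} Given a holonomy algebra $\cG$, let $L$ be the
closure of $\cG+\delta\cG$, and let $G$ be generated by the flows
of the complete fields in $L^0$. A Q-bundle in the sense of
\cite[Definition 2.8]{KS} is then a Q-fibration which admits an
atlas with $A_i=0$ and with inner transition maps, that is,
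products of maps $\exp(DY)$ with $\cG$-valued $Y$. We reserve the
word {\em Q-bundle} for this case. Pull-backs of Q-bundles are
Q-bundles. If $\cG$ is finite-dimensional, one may equally allow
$Y\in L(\cU)^{-1}$, because $D^2(b\epsilon)=0$ gives
$D(b\,\delta\epsilon)=\pm D((Qb)\epsilon)$ for
$b\in C^\infty(\cU)$ and $\epsilon\in\cG$.

\begin{lemma}\label{sections}
Let $\cM\to\cN$ be a locally trivial bundle of graded manifolds.
Every section of $M_0\to N_0$ is covered by a graded section.
Graded sections which cover homotopic sections are homotopic.
\end{lemma}

\proof Consider the functions of positive degree on $\cM$, modulo
their products and modulo the ideal generated by the functions of
positive degree on $\cN$. They are the sections of a graded vector
bundle $E$ over $M_0$. Lift $E$ to functions on $\cM$ by a
partition of unity. Then $C^\infty(\cM)$ is freely generated by $E$
over $C^\infty(\cN\times_{N_0}M_0)$. Hence the graded sections over
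a section $s$ correspond to the degree preserving
$C^\infty(N_0)$-linear maps from sections of $s^*E$ to
$C^\infty(\cN)$. These form a vector space. Each element is joined
to zero by a segment, and the zero elements lift any homotopy of
$s$. $\square$

\npa\label{principal} We say that $(L,G)$ has {\em finite type} if
$L$ is finite-dimensional and $G$ is a Lie group with finitely many
components, acting smoothly, with Lie algebra $L^0$. Then $G$ has a
maximal compact subgroup $K$, and $G/K$ is diffeomorphic to a
vector space \cite[Ch.~XV]{Hochschild}.

Such a pair is a dg Harish-Chandra pair and integrates to a group
$\Gamma$ in the category of Q-manifolds; see \cite{JKPS}, where the
relevance of these groups to \cite{KS} is also pointed out. The
body of $\Gamma$ is $G$. The graded maps $\cU\to\Gamma$ are the
products $g\exp X$, with $g\colon U_0\to G$ smooth and
$X\in L(\cU)^0$ of positive base degree. These are exactly the
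gauge transformations. The field $Q_\Gamma$ is determined by
requiring the action $\Gamma\times\cF\to\cF$ to be a Q-morphism.

The charts of a Q-fibration are therefore the local graded sections
of a principal $\Gamma$-bundle $\cP\to\cN$. There is a unique
homological vector field on $\cP$ for which the evaluation
$\cP\times\cF\to\cM$ is a Q-morphism. In a chart it is
$Q_\cN+Q_\Gamma+A_i$, where $L$ acts on $\Gamma$ by infinitesimal
left translations. The projection of $\cP$ and the right action of
$\Gamma$ are Q-morphisms. Conversely, a principal bundle with these
two properties defines the Q-fibration $(\cP\times\cF)/\Gamma$.
Gauge fields correspond to equivariant graded maps $\cP\to\cF$. The
body $P_0$ is an ordinary principal $G$-bundle over $N_0$.

\section{Field strength and universal classes}

\npa\label{fs} For a graded map $\gf\colon\cN\to\cZ$ of
Q-manifolds, the {\em field strength} $f\colon\cN\to T[1]\cZ$ is
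defined by
\[
f^*h=\gf^*h,\qquad f^*\md h=Q_\cN\gf^*h-\gf^*Q_\cZ h .
\]
It is a Q-morphism \cite[Proposition 3.3]{KS}. Since
$\md h=Q_{T\cZ}h-Q_\cZ h$, it is the {\em only} Q-morphism
$\cN\to T[1]\cZ$ which covers $\gf$.

\begin{deff}\label{defchar}
A characteristic class of degree $p$ assigns an element of
$H^p(\cN)$ to every Q-fibration with fiber $\cF$, structure $(L,G)$
and a gauge field, over every Q-manifold $\cN$, compatibly with
morphisms. These classes form a graded algebra $\Char(\cF;L,G)$.
\end{deff}

\noindent Let $\Omega(\cF)^{L,G}$ be the algebra of $G$-invariant
forms annihilated by $\cL_X$ for all $X\in L$. It is a subcomplex
because $[\cL_{Q_\cF},\cL_X]=\cL_{\delta X}$. In the situation of
paragraph \ref{KScase} it equals $\Omega(\cF)_\cG$. Let
$\cI\subset\Omega(\cM)$ be the dg ideal generated by the forms
$\md\pi^*h$, $h\in C^\infty(\cN)$. The first part of the next
theorem provides the map asked for in \cite[paragraph 4.8]{KS}.

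\begin{theorem}\label{thmA}
Let $(L,G)$ be any structure pair.

\noindent{\rm(1)} Every Q-fibration carries a canonical morphism of
dg algebras $\Omega(\cF)^{L,G}\to\Omega(\cM)/\cI$.

\noindent{\rm(2)} Composition with the field strength defines a
homomorphism
\[
H(\Omega(\cF)^{L,G})\longrightarrow\Char(\cF;L,G),
\]
which on Q-bundles is the map (\ref{KSmap}).

\noindent{\rm(3)} The value of any characteristic class depends on
the gauge field only through the homotopy class of the underlying
section of $M_0\to N_0$.
\end{theorem}

\proof We follow the argument of \cite{KS}. In a chart, extend
$\omega\in\Omega(\cF)^{L,G}$ to a form $\omega'$ on $\cU\times\cF$
by pull-back. For $b\in C^\infty(\cU)$ one has
$\cL_{bX}=b\cL_X\pm\md b\,\iota_X$. Modulo $\cI$, the Lie
derivative along a vertical field is thus computed coefficient by
coefficient, and
\[
\cL_X\omega'\in\cI\qquad\mbox{for all }X\in L(\cU).
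\]
For $X$ of degree zero this shows that gauge transformations
preserve $\omega'$ modulo $\cI$, so the local forms glue. For
$X=A_i$ it gives
$Q_{T\cM}\omega'=(Q_{T\cF}\omega)'+\cL_{A_i}\omega'
\equiv(Q_{T\cF}\omega)'$. This proves (1).

For a gauge field $\gf$ we have
$f^*\md\pi^*h=Q_\cN h-\gf^*\pi^*Q_\cN h=0$. Hence $f^*$ is a
morphism of dg algebras $\Omega(\cM)/\cI\to C^\infty(\cN)$. It is
compatible with morphisms by the uniqueness in paragraph \ref{fs}.
If $A_i=0$, the formula $f^*\omega'$ is the definition of
(\ref{KSmap}). This proves (2).

A homotopy of gauge fields gives a gauge field of the pull-back to
$\cN\times T[1]\R$. The inclusions of $\cN$ at $0$ and at $1$
induce the same map in cohomology, integration over $[0,1]$ being a
chain homotopy. Now (3) follows from naturality and Lemma
\ref{sections}. $\square$

\npa For the rest of this section $(L,G)$ has finite type. Let
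$\Gamma$ act on a Q-manifold $\cZ$ by a Q-morphism. The lifted
action on $T[1]\cZ$, generated by Lie derivatives, is again a
Q-morphism. If $\gf\colon\cP\to\cZ$ is an equivariant graded map,
then its field strength is equivariant, by uniqueness. So we get a
morphism of dg algebras
\begin{equation}\label{equiv}
f^*\colon\Omega(\cZ)^\Gamma\longrightarrow
C^\infty(\cP)^\Gamma=C^\infty(\cN).
\end{equation}
It is natural, hence homotopy invariant in cohomology, as above.
For $\cZ=\cF$ it is the map of Theorem \ref{thmA}, as one sees by
pulling the fibration back to $\cP$, where it becomes a product.

We apply this to the enlarged fiber
\[
\tF=\cF\times\Gamma/K .
\]
An invariant form on $\tF$ is determined by its values along
$\cF\times\{eK\}$. Therefore
\[
\Omega(\tF)^\Gamma\simeq
\big(S((L/\fk)^*[-1])\otimes\Omega(\cF)\big)^K .
\]
This is the relative Chevalley-Eilenberg complex, and we denote its
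cohomology by $H(L,K;\Omega(\cF))$.

Since $G/K$ is contractible, Lemma \ref{sections} shows that an
equivariant graded map $\cP\to\Gamma/K$ exists and is unique up to
homotopy. So every gauge field $\cP\to\cF$ lifts to $\tF$, and
(\ref{equiv}) defines a homomorphism
\[
\ch\colon H(L,K;\Omega(\cF))\longrightarrow\Char(\cF;L,G)
\]
which does not depend on the lift. The map of Theorem \ref{thmA} is
$\ch\circ j$, where
\begin{equation}\label{j}
j\colon H(\Omega(\cF)^\Gamma)\longrightarrow H(L,K;\Omega(\cF))
\end{equation}
is induced by the projection $\tF\to\cF$.

\begin{theorem}\label{thmB}
For every structure pair of finite type, $\ch$ is an isomorphism of
graded algebras.
\end{theorem}

\noindent Embed $K$ in an orthogonal group. The Stiefel manifolds
then give a sequence $E_n\subset E_{n+1}$ of compact $n$-connected
manifolds with free $K$-actions. We regard them as Q-manifolds with
$Q=0$ and put
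\[
\cZ_n=\cF\times(\Gamma\times_KE_n),\qquad
\cB_n=T[1]\cZ_n/\Gamma .
\]
There is an equivariant projection $\cZ_n\to\tF$ with fiber $E_n$.

\begin{lemma}\label{universal}
$\cB_n$ is a Q-manifold with $C^\infty(\cB_n)=\Omega(\cZ_n)^\Gamma$.
It carries a Q-fibration with a gauge field, on which $\ch$ is
induced by the pull-back $\Omega(\tF)^\Gamma\to\Omega(\cZ_n)^\Gamma$.
Every Q-fibration with a gauge field over a base with
$\dim N_0\le n$ has a morphism to this one.
\end{lemma}

\proof The map $(\gamma,z,e)\mapsto(\gamma z,[\gamma,e])$
identifies $\Gamma\times_K(\cF\times E_n)$ with $\cZ_n$. So $\cZ_n$
is a principal $\Gamma$-bundle over the graded manifold
$(\cF\times E_n)/K$, and $\cB_n$ is a graded vector bundle over the
latter. The differential preserves invariant forms. Thus
$T[1]\cZ_n\to\cB_n$ is a principal bundle as in paragraph
\ref{principal}. The projection $T[1]\cZ_n\to\cF$ is a gauge field,
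and the projection to $\tF$ lifts it. The field strength of
$T[1]\cZ_n\to\cZ_n$ is the identity, which gives the description of
$\ch$.

The body $G\times_KE_n$ of $\Gamma\times_KE_n$ is $n$-connected. If
$\dim N_0\le n$, obstruction theory and Lemma \ref{sections} lift
any gauge field $\cP\to\cF$ to an equivariant graded map
$\cP\to\cZ_n$. Its field strength $\cP\to T[1]\cZ_n$ is an
equivariant Q-morphism over $\cF$. This is the required morphism.
$\square$

\begin{lemma}\label{compare}
The pull-back $\Omega(\tF)^\Gamma\to\Omega(\cZ_n)^\Gamma$ is an
isomorphism in cohomology in degrees $\le n$.
\end{lemma}

\proof We adapt Cartan's argument for algebras with a connection,
cf.\ \cite{GS}. Put $\cA=\Omega(\cF\times\Gamma)^\Gamma$. The right
action of $K$ on $\Gamma$ commutes with $Q$, so its contractions
$\iota_a$ obey the Cartan relations with the total differential. A
$K$-equivariant projection of the left invariant Maurer-Cartan form
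to $\fk$ gives connection forms $\theta^a\in\cA^1$. We have
$\Omega(\tF)^\Gamma=\cA_{\rm hor}^K$, while $\Omega(\cZ_n)^\Gamma$
is the horizontal and $K$-invariant part of
\[
\cA\,\hat\otimes\,\Omega(E_n):=
\Omega(\cF\times\Gamma\times E_n)^\Gamma .
\]
Filter both complexes by requiring the degree in $\cA$ to be at
least $k$. The filtration is finite in each total degree.

The lowest term of a horizontal invariant element lies in
$(\cA_{\rm hor}\,\hat\otimes\,\Omega(E_n))^K$. Every element of
this space occurs, as the lowest term of its image under the
horizontal projection $\prod_a(1-\theta^a\iota_a)$. So this space
is the associated graded of $\Omega(\cZ_n)^\Gamma$, and its
differential is the de Rham differential of $E_n$. In each degree,
$\cA_{\rm hor}$ is the space of sections of a vector bundle over
$F_0$. By the de Rham theorem with parameters and averaging over
$K$, the cohomology of the associated graded is
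$(\cA_{\rm hor}\otimes H(E_n))^K$. Since $E_n$ is $n$-connected,
the quotient $\Omega(\cZ_n)^\Gamma/\Omega(\tF)^\Gamma$ has no
cohomology in degrees $\le n$. $\square$

\proofof{Theorem \ref{thmB}}
Let $u$ have degree $p$ and $\ch(u)=0$. Evaluating on $\cB_n$ with
$n\ge p$ and using both lemmas, we get $u=0$.

Let $c$ be a characteristic class of degree $p$. For each $n\ge p$
there is a unique $u_n\in H^p(L,K;\Omega(\cF))$ such that $c$ and
$\ch(u_n)$ agree on $\cB_n$. The inclusion $E_n\subset E_{n+1}$
induces a morphism of the fibrations with gauge fields over $\cB_n$
and $\cB_{n+1}$. Hence $u_n=u_{n+1}=:u$. By Lemma \ref{universal}
every fibration with a gauge field maps to the one over some
$\cB_n$. Therefore $c=\ch(u)$. $\square$

\npa\label{pointbody} The proof uses only principal
$\Gamma$-bundles and does not need the action on $\cF$ to be
effective. With a point in place of $\cF$, it shows that the
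characteristic classes of fibrations without a gauge field form the
algebra $H(L,K):=H(\Omega(\Gamma/K)^\Gamma)$. If the body of $\cF$
is a point, gauge fields exist and are all homotopic, so that
$\Char(\cF;L,G)\simeq H(L,K)$.

\section{Locally trivial bundles and a splitting principle}

\npa Let $\cG$ be a finite-dimensional holonomy algebra and
$L=\cG+\delta\cG$. We assume that $L^0$ integrates to an action of
a connected Lie group $G$, which is automatic if $F_0$ is compact.
Note that
\begin{equation}\label{inner}
L^0=\delta L^{-1}.
\end{equation}
Characteristic classes of Q-bundles are defined as in Definition
\ref{defchar}, with the same morphisms, but need only be given on
Q-bundles. So they may depend on the $(L,G)$-structure and the
gauge field, but not on the choice of a trivializing atlas.

\begin{theorem}\label{thmC}
Every characteristic class of Q-bundles with fiber $\cF$ and
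holonomy $\cG$ extends uniquely to all Q-fibrations with structure
$(L,G)$. Hence these classes form the algebra $H(L,K;\Omega(\cF))$,
and the map of Kotov and Strobl to this algebra is the map $j$ of
(\ref{j}).
\end{theorem}

\noindent Call a Q-morphism $q\colon\cN'\to\cN$ {\em $n$-acyclic}
if it is a locally trivial bundle of graded manifolds, and if $q$
and all its base changes induce isomorphisms in cohomology in
degrees $\le n$. Let $T\subset K$ be a maximal torus with Lie
algebra $\ft$. The main step is the following statement, similar in
spirit to Jouanolou's device in algebraic geometry \cite{Jou}.

\begin{proposition}\label{splitting}
Suppose that the $G$-bundle $P_0$ of a Q-fibration over $\cN$
reduces to $T$. For every $n$ there is an $n$-acyclic morphism
$\cN'\to\cN$ along which the fibration pulls back to a Q-bundle.
\end{proposition}

\noindent We need three lemmas.

\begin{lemma}\label{fiber}
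Let $q\colon\cN'\to\cN$ be a Q-morphism which is locally a
projection $\cU\times\cW\to\cU$, with $Q$ equal to $Q_\cN+Q_\cW$
plus a vertical field of positive base degree. Suppose that
$C^\infty(S)\to C^\infty(S\times\cW)$ is an isomorphism in
cohomology in degrees $\le n$ for every open $S\subset\R^k$ with
$Q=0$. Then $q$ is $n$-acyclic.
\end{lemma}

\proof Filter $C^\infty(\cN')/C^\infty(\cN)$ by base degree. The
associated graded is a complex of $C^\infty(N_0)$-modules. Locally
it is a sum of copies of $C^\infty(S\times\cW)/C^\infty(S)$,
shifted up by the base degree. So it has no cohomology in degrees
$\le n$ locally, and then globally by a partition of unity. The
filtration is finite in each degree, which proves the claim for
$q$. The hypotheses are preserved by base change. $\square$

\vskip2mm\noindent Write $L^T$ for the $T$-invariants and define a
dg subalgebra $L_1\subset L$ by
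\[
L_1^0=\ft,\qquad
L_1^{-1}=\{x\in(L^T)^{-1}:\delta x\in\ft\},\qquad
L_1^k=(L^T)^k\quad(k\le-2).
\]
Here $\ft$ is central, so $L_1$ is nilpotent. By (\ref{inner}), $T$
acts trivially on the cohomology of $(L,\delta)$, so $L^T\to L$ is
a quasi-isomorphism. Averaging gives $\delta L_1^{-1}=\ft$. Hence
$L_1\to L$ is a quasi-isomorphism too.

\begin{lemma}\label{reduce}
If $P_0$ reduces to $T$, the fibration has an atlas with transition
maps in $T$ and with $A_i\in L_1(\cU_i)^1$.
\end{lemma}

\proof By Lemma \ref{sections}, $\cP/T\to\cN$ has a graded section.
Its local lifts form an atlas with transition maps in $T$. Choose a
$T$-invariant decomposition of complexes $L=L_1\oplus C$ and an
invariant contracting homotopy of $C$. The $C$-components of the
$A_i$ glue to a section of an associated vector bundle, since the
inhomogeneous term in their transformation law lies in $\ft$.

Suppose this section vanishes in base degrees $<k$, where $k\ge1$.
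The $C$-component of (\ref{MC}) in base degree $k$ says that its
part of base degree $k$ is $\delta$-closed. So this part equals
$-\delta X$ for a global $C$-valued section $X$ of base degree $k$
and total degree zero. Change all charts by $\exp X$. The
transition maps stay the same, and by (\ref{gauge}) the
$C$-component now vanishes in base degrees $\le k$. The process
stops because $L$ is finite-dimensional. $\square$

\npa\label{module} Put $\fl=L_1/\ft$, a dg Lie algebra in negative
degrees. Let $\fn\subset L_1$ be the dg subalgebra consisting of
the cocycles of degree $-1$ and all elements of lower degree.
Choose a complement $J$ of $\fn^{-1}$ in $L_1^{-1}$. Then
$\delta\colon J\to\ft$ is bijective, and $\fl=\fn\oplus J$ as a
complex.

Symmetrization $S(\fl)\to U(\fl)$ is an isomorphism of complexes.
Hence there is a chain map $r\colon U(\fl)\to\fn$ which is the
identity on $\fn$. Choose $m\ge1$ such that $\fl$ vanishes in
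degrees $\le-m$, and let
\[
V=U(\fl)\big/\big(U(\fl)^{<-m}+\delta U(\fl)^{-m-1}\big).
\]
This is a finite-dimensional dg $L_1$-module in degrees $\le0$,
with $V^0=\R\cdot1$ and $\delta V^{-1}=0$. The map $r$ descends to
a chain map
\[
r\colon V\to\fn,\qquad r(1)=0,\qquad r(x\cdot1)=x\quad(x\in\fn).
\]
In a chart with $A\in L_1(\cU)^1$, a {\em unit section} is an
element $s\in(C^\infty(\cU)\otimes V)^0$ with $V^0$-component $1$
and $(D+A)s=0$. Here and below $D$ denotes $Q$ plus the internal
differential. A change of chart by $\exp X$, $X\in L_1(\cU)^0$,
takes $s$ to the unit section $e^{-X}s$.

\begin{lemma}\label{normal}
A chart with $A\in L_1(\cU)^1$ and a unit section determine a chart
over $\cU$ with $A=0$. Suppose that two initial charts differ by a
map to $T$, and that their unit sections differ by a $(D+A)$-exact
term. Then the resulting charts differ locally by $\exp(DY)$ with
$Y\in L_1(\cU)^{-1}$.
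\end{lemma}

\proof By (\ref{gauge}) there is a unique
$X_1\in C^\infty(\cU)^1\otimes J$ such that $\exp X_1$ removes the
$\ft$-component of $A$. Afterwards $A$ has base degree at least
two, and (\ref{MC}) in base degree two shows that
$A\in\fn(\cU)^1$.

Next, there is a unique $X_2\in\fn(\cU)^0$ with $r(e^{-X_2}s)=0$.
Indeed, $X_2$ and $s-1$ have positive base degree, and the equation
has the form $X_2=r(s)+{}$terms at least quadratic in $X_2$ and
$s-1$. So it is solved recursively in the base degree. After this
change of chart we still have $A\in\fn(\cU)^1$, and $s=1+w$ with
$r(w)=0$. Applying $r$ to $(D+A)(1+w)=0$ gives
\[
A=-r(Aw).
\]
As $w$ has positive base degree, the lowest term of $A$ must
vanish. So $A=0$. Both steps commute with pull-back along
Q-morphisms, by their uniqueness.

For the second claim we turn a homotopy into a gauge
transformation, cf.\ \cite{Voronov}. Locally the initial charts
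differ by $\exp Z$ with a $\ft$-valued function $Z$, which acts
trivially on $V$. Write $s'-s=(D+A)u$. Over $\cU\times T[1]\R$,
with coordinate $\tau$ on $\R$, change the first chart by
$\exp(\tau Z)$ and take the unit section $s+(D+A)(\tau u)$. The
construction above yields a chart with $A=0$ which restricts at
$\tau=0$ and $\tau=1$ to the two charts in question.

Since $L_1$ is nilpotent, the Campbell-Hausdorff formula shows that
this chart differs from the pull-back of its restriction to
$\tau=0$ by $\exp X$, where $X\in L_1(\cU\times T[1]\R)^0$
restricts to zero at $\tau=0$. Both charts have $A=0$, so
(\ref{gauge}) gives $DX=0$. Integration over $\tau$ shows that the
restriction of $X$ to $\tau=1$ is $D$-exact. $\square$

\proofof{Proposition \ref{splitting}}
Take the atlas of Lemma \ref{reduce}. As $T$ acts trivially on
$L_1$, the images of the $A_i$ in $\fl$ glue to a global solution
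$\bar A\in(C^\infty(\cN)\otimes\fl)^1$ of (\ref{MC}). We shall make
$D+\bar A$, acting on $V$, isomorphic to a flat superconnection
pulled back from an ordinary manifold. There the Poincar\'e lemma
supplies unit sections.

\step{Step 1: the manifold.} Let $\fe\subset\mathrm{End}(V)$
consist of the closed endomorphisms of degree $-1$ and all
endomorphisms of lower degree. It is a nilpotent dg algebra which
contains the image of $\fl$. Unlike $\fl$, it is always defined
over the rationals, since $V$ has a basis in which $\delta$ has
entries $0$ and $1$. Its Chevalley-Eilenberg algebra
$C(\fe)=C^\infty(\fe[1])$ is free on finitely many generators of
degree $\ge2$.

By Sullivan's realization theorem, such a rational algebra is a
model of a simply connected CW complex with finitely many cells in
each dimension \cite{Sullivan}, \cite[\S\S9, 17]{FHT}. Let $\Sigma$
be an open regular neighborhood in Euclidean space of a finite
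polyhedron homotopy equivalent to its $(n+2)$-skeleton. By the de
Rham theorem for such models \cite[\S\S11, 12]{FHT}, there is a
morphism of dg algebras $C(\fe)\to\Omega(\Sigma)$ which is an
isomorphism in cohomology in degrees $\le n+1$. It amounts to an
element $b\in(\Omega(\Sigma)\otimes\fe)^1$ with $(D+b)^2=0$.

\step{Step 2: the new base.} Let $\Gamma'=1+\fe$ be the graded Lie
group of $\fe$. Its body is a point. Let $g=1+X$ be its
tautological element; the components of $X$ are coordinates of
positive degree. Put
\[
\cN'=\cN\times T[1]\Sigma\times\Gamma' .
\]
Extend $Q$ from the first two factors by the equation
\begin{equation}\label{intertwine}
Dg=gb-\bar Ag,\qquad\mbox{that is,}\qquad
(D+\bar A)\circ g=g\circ(D+b).
\end{equation}
This prescribes $QX$ as an $\fe$-valued function, and $Q^2=0$
follows from the flatness of $\bar A$ and $b$.

\step{Step 3: acyclicity.} The projection $\cN'\to\cN$ has the form
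required in Lemma \ref{fiber}, with $\cW=T[1]\Sigma\times\Gamma'$
and $Dg=gb$. Define $\cE=\fe[1]\times\Gamma'$ in the same way, with
the tautological element $\beta$ of $\fe[1]$ in place of $b$. Since
$\beta=g^{-1}Dg$, the components of $X$ and $QX$ are global
coordinates on $\cE$. Hence $\cE\simeq T[1]\Gamma'$ with the de
Rham differential, and $H(\cE)=\R$.

Put $O=C^\infty(\Gamma')$. The cone of
$C^\infty(S\times\cE)\to C^\infty(S\times\cW)$ is $R\otimes O$,
where $R$ is the cone of
$C^\infty(S)\otimes C(\fe)\to C^\infty(S\times T[1]\Sigma)$, and
the differential is twisted by the action of $\fe$ on $O$. By Step
1 and the de Rham theorem with parameters, $R$ has no cohomology in
degrees $\le n$. Filter $O$ by its truncations $O_{\le k}$,
consisting of the elements of degree $<k$ and the cocycles of
degree $k$. The elements of $\fe^{-1}$ are closed, so
$\fe\,O_{\le k}\subset O_{\le k-1}$. Thus the twist disappears on
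the successive quotients. These are tensor products of $R$ with
complexes in non-negative degrees, and have no cohomology in
degrees $\le n$. By induction and a direct limit the same holds for
$R\otimes O$. Lemma \ref{fiber} shows that $\cN'\to\cN$ is
$n$-acyclic.

\step{Step 4: the atlas.} Let $B\subset\Sigma$ be a ball.
Restriction to a point is a quasi-isomorphism
$(\Omega(B)\otimes V,D+b)\to V$. This follows from the Poincar\'e
lemma on filtering $V$ by its truncations. Since $H^0(V)=\R\cdot1$,
there is a closed element $\sigma_B$ of degree zero with
$V^0$-component $1$, and it is unique up to exact terms. (The
$V^0$-component of a closed element is constant.)

By (\ref{intertwine}), $g\sigma_B$ is a unit section over
$\cU_i\times T[1]B\times\Gamma'$. The sections coming from two
balls differ by an exact term near each point of the overlap. Lemma
\ref{normal} now gives an atlas over $\cN'$ with $A=0$ whose
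transition maps are locally of the form $\exp(DY)$. After a
refinement of the cover they have this form on entire overlaps. By
paragraph \ref{KScase} the pull-back is a Q-bundle. $\square$

\proofof{Theorem \ref{thmC}}
Let $c$ be a class of degree $p$ defined on Q-bundles. Gauge fields
are pulled back along with the fibrations and are omitted from the
notation. Call a fibration $\pi$ {\em good} if $q^*\pi$ is a
Q-bundle for some $p$-acyclic $q$. Q-bundles are good, and so are
pull-backs of good fibrations. On a good fibration, any extension
of $c$ must be given by
\[
c(\pi)=(q^*)^{-1}c(q^*\pi).
\]
Two choices of $q$ give the same value, as one sees on their fiber
product. Base change of $q$ shows that this extension is natural.

Now let $\pi$ be arbitrary. We use the classical passage to a
maximal torus. Let $\cN\to T[1]N_0$ be the anchor, that is, the
Q-morphism covering the projection to the body, and put
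\[
\cN_T=\cN\times_{T[1]N_0}T[1](P_0/T).
\]
This construction is functorial. The pull-back $\pi_T$ of $\pi$ to
$\cN_T$ is good by Proposition \ref{splitting}. The Weyl group
$W=N_K(T)/T$ acts freely on $\cN_T$ over $\cN$. The quotient
$\cN_T/W\to\cN$ is locally a product with fiber $T[1](G/N_K(T))$.
The manifold $G/N_K(T)$ is homotopy equivalent to $K/N_K(T)$, which
has the real cohomology of a point because $K$ is compact and
connected \cite{Borel}. Lemma \ref{fiber} and averaging over $W$
give
\[
H(\cN)\simeq H(\cN_T/W)\simeq H(\cN_T)^W .
\]
By naturality $c(\pi_T)$ is $W$-invariant. So it comes from a
unique element $c(\pi)\in H^p(\cN)$. This defines a natural
extension of $c$, and it is the only possible one. The remaining
assertions follow from Theorem \ref{thmB}. $\square$

\section{Some applications}

\npa Let $0\to\h\to\g\to\g_0\to0$ be an extension of Lie algebras.
Take $\cF=\h[1]$. Let $L^{-1}=\h$ act by contractions, let $L^0$ be
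the image of $\g$ in the derivations of $\h$, and let $G$ be the
corresponding connected group. A linear splitting identifies
$\g[1]$ with $\g_0[1]\times\h[1]$. In this chart $A$ has a term of
base degree one, given by the action on $\h$, and a term of base
degree two, given by the curvature of the splitting. So
$\g[1]\to\g_0[1]$ is a Q-fibration. The invariant forms are the
polynomials in $S(\h^*)^\g$, and the field strength of the
splitting is its curvature, up to sign. Theorem \ref{thmA} thus
contains Lecomte's map $S(\h^*)^\g\to H(\g_0)$ as well as
(\ref{KSmap}).

\npa Suppose that the body of $\cF$ is a point, so that $\cF$ is a
finite-dimensional $L_\infty$-algebra. Let $G$ be its full
automorphism group. Let $L$ consist of all vector fields of
negative degree and those of degree zero which commute with
$Q_\cF$. This pair has finite type, since $G$ is real algebraic. We
obtain a smooth counterpart of Sullivan's description of
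classifying spaces by derivations \cite[\S11]{Sullivan}.

\begin{theorem}
Consider all Q-morphisms which are locally trivial as bundles of
graded manifolds and whose fibers are isomorphic to $\cF$ as
Q-manifolds. Their characteristic classes form the algebra
$H(L,K)$.
\end{theorem}

\proof In a graded chart, the Q-structures of the fibers give a
smooth map from $U_0$ to one orbit of the Lie group of graded
automorphisms of $\cF$. This map lifts locally to the group, so we
can make it constant. Then $Q=Q_\cN+Q_\cF+A$ with $A$ of positive
base degree. The equation $Q^2=0$ in base degree one shows that $A$
has values in $L$. Any two such charts differ by a gauge
transformation. So these morphisms are exactly the Q-fibrations
with structure $(L,G)$, and paragraph \ref{pointbody} applies.
$\square$

\npa The basic forms on the original fiber suffice in the following
case.

\begin{proposition}
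If there is a $\Gamma$-equivariant graded map
$\psi\colon\cF\to\Gamma/K$, then $j$ is an isomorphism.
\end{proposition}

\proof The Q-morphism $T[1]\cF\to T[1]\tF$ which covers
$(\mathrm{id},\psi)$ is equivariant and induces a left inverse
$\rho$ of $j$. Lifting each gauge field $\gf$ to $(\gf,\psi\gf)$,
we get $\ch(u)=\ch(j\rho u)$. By Theorem \ref{thmB}, $u=j\rho u$.
$\square$

\vskip2mm\noindent For example, let a compact connected group with
Lie algebra $\g$ act on a manifold $X$. Take the action algebroid
$\cF=X\times\g[1]$ and $\cG=\g$. Then $K=G$ and $\Gamma/K=\g[1]$,
and the projection serves as $\psi$. The basic forms are the Cartan
model \cite[paragraph 4.2]{KS}. So the equivariant cohomology of
$X$ is exactly the algebra of characteristic classes of these
Q-bundles.

\npa Let $\g$ be any finite-dimensional Lie algebra, $\cF=\g[1]$
and $\cG=\g$. Here $G$ is the adjoint group and $\cF=\Gamma/G$. Let
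$\tilde\fk\subset\g$ be the preimage of $\fk$ under $\ad$. The
inclusion of $\tilde\fk[1]\oplus\fk$ in $L=\g[1]\oplus\ad\,\g$ is a
quasi-isomorphism. Filtering the relative cochains by polynomial
degree, we see that it induces an isomorphism
\[
H(L,K)\simeq S(\tilde\fk^*)^K ,
\]
with generators in degree two. Under this isomorphism $j$ is the
restriction of polynomials $S(\g^*)^\g\to S(\tilde\fk^*)^K$,
because we can take the gauge field to factor through
$\Gamma/K\to\Gamma/G$.

For the three-dimensional Heisenberg algebra, $K$ is trivial and
$\tilde\fk$ is the center. Invariant polynomials are constant along
the center. So $j$ vanishes in all positive degrees, although its
source and target are polynomial algebras in two generators and one
generator, respectively.

Classes can also be missed when $G$ is trivial. Let $\cF$ have
coordinates $\xi$ and $\eta$ of degrees one and two, with $Q=0$,
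and let $\cG$ be spanned by $\partial_\xi$, $\xi\partial_\eta$ and
$\partial_\eta$. The basic forms are the polynomials in $\md\xi$.
The cochain algebra of $L=\cG$ has generators $x,y$ of degree two
and $z$ of degree three, with $Qz=xy$. The algebra of all classes
is therefore $\R[x,y]/(xy)$, which has twice the dimension of
$\R[\md\xi]$ in each positive even degree.

\npa Finally, we illustrate why the bases in Theorem \ref{thmC}
cannot be restricted to ordinary manifolds. Fix a transcendental
number $t$. Let $\cG=L$ be the graded Lie algebra whose cochain
algebra has generators $x_i$ of degree two and $y_i$ of degree
three, with $i$ taken modulo three and
\[
Qy_i=q_i:=x_i^2-t\,x_{i+1}x_{i+2}.
\]
Let it act on $\cF=\Gamma$, with $Q_\cF=0$, by translations. The
functional on cubic polynomials with value $1$ on $x_1x_2x_3$,
value $t$ on each $x_i^3$ and value $0$ on the other monomials
annihilates all $x_kq_i$. So $x_1x_2x_3\ne0$ in cohomology, and by
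Theorem \ref{thmC} this class is non-zero on some Q-bundle.

Over a base $T[1]\Sigma$, however, the $x_i$ become elements of
$H^2(\Sigma;\R)$ with $q_i=0$. Choose a derivation $\partial$ of
the field $\R$ with $\partial t=1$. Acting on the values of
singular cochains, it gives a derivation of $H(\Sigma;\R)$, and
\[
0=\sum_ix_i\,\partial q_i
 =2\sum_iq_i\,\partial x_i-3x_1x_2x_3=-3x_1x_2x_3 .
\]
So the class vanishes over every ordinary manifold. Such irrational
structure constants are the reason for replacing $\fl$ by $\fe$ in
the proof of Proposition \ref{splitting}.

\end{document}
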